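\documentclass{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\def\HH{\mathrm{HH}} \def\H{\mathrm{H}} \def\Br{\mathrm{Br}}
\def\Hom{\mathrm{Hom}} \def\Der{\mathrm{Der}} \def\Ind{\mathrm{Ind}}
\def\Aut{\mathrm{Aut}} \def\Out{\mathrm{Out}} \def\pr{\mathrm{pr}}
\def\GL{\mathrm{GL}} \def\GU{\mathrm{GU}} \def\Sp{\mathrm{Sp}}
\def\F{\mathbb{F}} \def\Z{\mathbb{Z}} \def\CF{\mathcal{F}}
\def\fw{\mathfrak{w}} \def\fe{\mathfrak{e}} \def\fs{\mathfrak{s}}
\def\ten{\otimes}

\title[The Lie algebra $\HH^1(B)$ for symmetric and classical groups]
{The Lie algebra structure of $\HH^1(B)$ for blocks of symmetric groups and classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

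\begin{abstract}
Linckelmann and Wang asked whether the Lie algebra $\HH^1(kS_n)$ is solvable, and
settled the case of blocks with abelian defect groups. We prove solvability for all $n$
and in every prime characteristic $p$. For odd $p$ we show that $\HH^1(kS_n)$ is
generated over the centre of $kS_n$ by a truncated Witt algebra. We deduce that the
Khovanov--Lauda--Rouquier grading is the only grading of a block of $kS_n$, up to
rescaling and graded Morita equivalence. The same method determines which blocks of
the finite general linear, unitary, symplectic and orthogonal groups have a solvable
$\HH^1$ in odd non-defining characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. The outer
derivations of a block $B$ of a finite group algebra over $k$ form a restricted Lie
algebra $\HH^1(B)$, which is a derived invariant of $B$. Linckelmann and Wang \cite{LW}
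single out the open question of whether $\HH^1(kS_n)$ is solvable for all symmetric
groups $S_n$. A positive answer for blocks of defect two was given in
\cite[Proposition 5.1]{LR}, and \cite[Theorem 1.7]{LW} extends it to blocks with abelian
defect groups. The proof in \cite{LW} rests on the validity of Brou\'e's conjecture for
these blocks. For arbitrary blocks of $kS_n$ the dimension of $\HH^1(B)$ is known, by
work of Benson, Kessar and Linckelmann \cite{BKL2}. Our first result answers the question
in general.

\begin{Theorem}\label{thm1}
For every prime $p$ and every positive integer $n$, the Lie algebra $\HH^1(kS_n)$ is
solvable.
\end{Theorem}

For odd $p$ we obtain explicit generators. Recall that $\HH^1(kG)$ is the direct sum of
the spaces $\Hom(C_G(g),k)$, with $g$ running over representatives of the conjugacy classes
of $G$. If $g\in S_n$ is a cycle of length $pj$, then its centraliser is
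$\langle g\rangle\times S_{n-pj}$. Let $x_j\in\HH^1(kS_n)$ be the class of the homomorphism
which sends $g$ to $1$ and vanishes on $S_{n-pj}$. Set $x_j=0$ if $pj>n$.

\begin{Theorem}\label{thm2}
Suppose that $p$ is odd.
\begin{itemize}
\item[{\rm (i)}] The classes $x_j$, where $1\leq j\leq n/p$, generate $\HH^1(kS_n)$ as a
module over $Z(kS_n)$.
\item[{\rm (ii)}] We have $[x_i,x_j]=(j-i)x_{i+j-1}$ for all $i,j\geq 1$.
\item[{\rm (iii)}] The derived length of $\HH^1(kS_n)$ tends to infinity with $n$.
\end{itemize}
\end{Theorem}

Thus the $x_j$ span a truncation of the Witt algebra $tk[t]\partial_t$. Statement (iii)
contrasts with the wild blocks with abelian defect groups of the sporadic simple groups,
where the derived length is two \cite{ARW}.

The blocks of $kS_n$ carry a $\Z$-grading, the KLR grading, which comes from the
isomorphism of Brundan and Kleshchev \cite{BK} with cyclotomic Khovanov--Lauda--Rouquier
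algebras. The next result shows that this grading is intrinsic to the algebra. For blocks
of weight one, statement (iii) is due to Bogdanic \cite{Bog}.

\begin{Theorem}\label{thm3}
Suppose that $p$ is odd, and let $B$ be a block of $kS_n$ of positive defect.
\begin{itemize}
\item[{\rm (i)}] The Lie algebra $\HH^1(B)$ has a nilpotent ideal of codimension one, all
of whose elements are $p$-nilpotent.
\item[{\rm (ii)}] The algebraic group $\Out^0(B)$ is solvable, and its maximal tori have
dimension one.
\item[{\rm (iii)}] For any $\Z$-grading of $B$ there are integers $\lambda\geq1$ and $\mu$
such that this grading, with degrees multiplied by $\lambda$, is graded Morita equivalent
to the KLR grading with degrees multiplied by $\mu$.
\end{itemize}
\end{Theorem}

Our method also applies to classical groups. Let $q$ be a prime power prime to $p$. Let
$G(V)$ be the general linear group of a finite $\F_q$-space $V$, or the full isometry group
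of a finite hermitian, symplectic or quadratic space $V$ with non-degenerate associated
sesquilinear form. A direct decomposition $V=U\oplus U'$, required to be orthogonal if
there is a form, embeds $G(U)$ into $G(V)$. Call a block $b$ of $kG(U)$ \emph{elliptic} if
its defect groups are non-trivial and cyclic, and their elements of order $p$ fix no
nonzero vector of $U$. Call $b$ a \emph{constituent} of a block $B$ of $kG(V)$ if
$\Br_u(1_B)\Br_u(1_b)\neq0$ for some $u\in G(U)$ of order $p$. Here $\Br_u$ is the Brauer
homomorphism.

\begin{Theorem}\label{thm4}
Suppose that $p$ is odd and prime to $q$, and let $B$ be a block of $kG(V)$. Then
$\HH^1(B)$ is solvable if and only if no elliptic constituent of $B$ is a nilpotent block.
\end{Theorem}

\begin{Corollary}\label{cor1}
Suppose that $p$ is odd and prime to $q$, and let $n\geq 1$.
\begin{itemize}
\item[{\rm (i)}] The principal block of a symplectic or orthogonal group over $\F_q$ has a
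solvable $\HH^1$. The principal block of $\GL_n(q)$ has a solvable $\HH^1$ if and only if
$p\nmid q-1$, and that of $\GU_n(q)$ if and only if $p\nmid q+1$.
\item[{\rm (ii)}] Let $B$ be a block of $k\GL_n(q)$ with semisimple $p'$-label $s$. Then
$\HH^1(B)$ is solvable if and only if the characteristic polynomial of $s$ has no
irreducible factor whose degree $d$ satisfies $p\mid q^d-1$.
\end{itemize}
\end{Corollary}

The proofs do not use the results of \cite{LW}. They are based on the Lie subalgebra
$\fw$ of $\HH^1(kG(V))$ of those classes which, for each summand $U$, have a representative
preserving $kG(U)$. We show that $\fw$ has a series of ideals with small quotients, and
that it generates $\HH^1(kG(V))$ over the centre. The generation is proved by a
triangularity argument in the spirit of Farahat and Higman \cite{FH}. Derivations preserving
the group algebra of a subgroup were used in \cite{ABR} to prove non-vanishing results.
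Related Lie algebras of derivations of KLR algebras occur in categorification, see
\cite{EQ}, but we do not use them.

Sections \ref{quoted-Section} and \ref{HH1-Section} contain background on blocks and on
$\HH^1$ of group algebras. The generation theorem is proved in Section \ref{gen-Section}.
Sections \ref{Sn-Section} and \ref{grading-Section} treat symmetric groups, and Section
\ref{classical-Section} treats classical groups.

\section{Notation and block theory background}\label{quoted-Section}

In this section $p$ is arbitrary. We refer to \cite{LiBook} for standard block theory.
Let $B$ be a block of a finite group algebra $kG$. We write $1_B$ for its unit element,
$J_B$ for the radical of $Z(B)$, and $\omega_B:Z(kG)\to k$ for its central character. The
Lie algebra $\HH^1(B)=1_B\HH^1(kG)$ is a $Z(B)$-module and acts on $Z(B)$ by derivations.
These two structures are related by
\begin{equation}\label{LR}
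[zx,z'y]=zz'[x,y]+z\,x(z')\,y-z'\,y(z)\,x
\end{equation}
for $z,z'\in Z(B)$ and $x,y\in\HH^1(B)$. Let $\nu(B)$ be the rank of the pairing
$$\HH^1(B)\times J_B\to k,\qquad (x,z)\mapsto\omega_B(x(z)).$$
Thus $\nu(B)=0$ if and only if every derivation on $B$ preserves $J_B$.

\begin{Lemma}\label{L:LR}
Set $L=\HH^1(B)$ and $J=J_B$. Let $\fs$ be a Lie subalgebra which generates $L$ as a
$Z(B)$-module, so that $L=\fs+JL$.
\begin{itemize}
\item[{\rm (i)}] If $\nu(B)=0$, then $JL$ is a nilpotent ideal of $L$.
\item[{\rm (ii)}] If $p=2$, $\nu(B)=1$ and $\fs$ is solvable, then $L$ is solvable.
\end{itemize}
\end{Lemma}

\begin{proof}
If $L$ preserves an ideal $I\subseteq J$ of $Z(B)$, then \eqref{LR} gives
$[I^aL,I^bL]\subseteq I^{a+b}L$ for $a,b\geq0$. Hence $IL$ is a nilpotent ideal. This
proves (i).

For (ii), let $M\subseteq L$ and $I\subseteq J$ be the two kernels of the pairing. Both have
codimension one. The space $M$ is the subalgebra of classes preserving $J$, and $I$ is an
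ideal of $Z(B)$ containing $J^2$. Write $L=M\oplus kx_0$ and $J=I\oplus kt$.

We claim that $L$ preserves $I$. Let $z\in I$ and $x\in L$. Then $x(z)\in J$, and it remains
to check that $x_0(x(z))\in J$. If $x\in M$, this follows from
$x_0(x(z))=x(x_0(z))+[x_0,x](z)$. If $x=x_0$, it holds because the square of a derivation
is a derivation. This proves the claim.

So $L$ acts on $Z(B)/I\cong k[t]/(t^2)$. The image of $L$ has dimension at most two, hence
is solvable, and the kernel lies in $M$. It therefore suffices to show that $M$ is solvable.
By \eqref{LR}, $JL$ is an ideal of $M$, and $M=(\fs\cap M)+JL$. It remains to consider
$JL=tL+IL$. Set $\xi(x)=\omega_B(x(t))$, so that $M=\ker(\xi)$. Then
$$[tx,ty]\equiv t\,(\xi(x)y-\xi(y)x)\pmod{IL}.$$
The right side lies in $tM$, and it vanishes if $x,y\in M$. Thus the second derived algebra
of $JL$ lies in the nilpotent ideal $IL$.
\end{proof}

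For $u\in G$ of order $p$ we have $\Br_u(1_B)\neq0$ if and only if $u$ lies in a defect
group of $B$. If $\omega_B$ does not vanish on the class sum of $g$, then $C_G(g)$ contains
a defect group of $B$. We denote blocks of centralisers by their idempotents, and write
$Z(e)$, $J_e$, $\nu(e)$ accordingly.

\begin{Lemma}\label{L:cyclic}
Let $b$ be a block of $kG$ with a cyclic defect group $Q$, and let $u\in Q$ have order $p$.
\begin{itemize}
\item[{\rm (i)}] The blocks $e$ of $kC_G(u)$ with $\Br_u(1_b)e=e$ form one
$N_G(\langle u\rangle)$-orbit, and $Z(e)\cong kQ$. The block $b$ is nilpotent if and only if
the stabiliser of $e$ in $N_G(\langle u\rangle)$ is $C_G(u)$.
\item[{\rm (ii)}] If $p$ is odd, then $\HH^1(b)$ is solvable if and only if $b$ is not
nilpotent.
\end{itemize}
\end{Lemma}

\begin{proof}
Statement (i) belongs to the theory of cyclic blocks, see \cite[Chapter 11]{LiBook}. By
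\cite{Ri}, $b$ is derived equivalent to $k(Q\rtimes E)$, where $E$ is the inertial quotient.
If $E\neq1$, then the quiver of this algebra has no loops and no parallel arrows, and
$\HH^1(b)$ is solvable by \cite[Theorem 1.1]{LR}. If $E=1$, then
$\HH^1(b)\cong\Der(k[t]/(t^{|Q|}))$ maps onto $\Der(k[t]/(t^p))$, which is simple for odd $p$.
\end{proof}

\section{On $\HH^1(kG)$ and the Brauer homomorphism}\label{HH1-Section}

Here $p$ is arbitrary and $G$ is any finite group. We write $a_g$ for the coefficient of $g$
in $a\in kG$. A derivation $D$ on $kG$ corresponds to the cocycle $\tau(r)=D(r)r^{-1}$ for the
conjugation action, and this identifies $\HH^1(kG)$ with $\H^1(G;kG)$. If $\tau$ represents
$x\in\HH^1(kG)$, we set
$$x(g,r)=\tau(r)_g\qquad\text{for commuting } g,r\in G.$$
The centraliser decomposition says that this identifies $\HH^1(kG)$ with the space of
conjugation invariant functions on commuting pairs for which every $x(g,-):C_G(g)\to k$ is a
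homomorphism. Such a function is determined by its values on pairs in which $r$ is a
$p$-element.

\begin{Lemma}\label{L:functions}
Let $x\in\HH^1(kG)$ and let $H$ be a subgroup of $G$.
\begin{itemize}
\item[{\rm (i)}] The restriction of $x$ to $\H^1(H;kG)$ vanishes if and only if $x(g,r)=0$
for all $g\in G$ and $r\in C_H(g)$.
\item[{\rm (ii)}] The class $x$ is represented by a derivation preserving $kH$ if and only if
$x(g,r)=0$ for all $g\in G\setminus H$ and $r\in C_H(g)$. These classes form a restricted Lie
subalgebra, and restriction of functions is a homomorphism of restricted Lie algebras from it
to $\HH^1(kH)$.
\item[{\rm (iii)}] For $z\in Z(kG)$ and commuting $g,r\in G$ we have
$$(zx)(g,r)=\sum_h z_{gh^{-1}}\,x(h,r^{\ell(h)}),$$
where $h$ runs over representatives of the $\langle r\rangle$-conjugacy classes in $G$, and
$\ell(h)$ is the length of the class of $h$.
\end{itemize}
\end{Lemma}

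\begin{proof}
By Shapiro's Lemma, $\H^1(H;kG)$ is the direct sum of the spaces $\Hom(C_H(g),k)$ over the
$H$-conjugacy classes of elements $g\in G$, and $\H^1(H;kH)$ is the sum of those with $g\in H$.
Since coboundaries on $H$ extend to $G$, this gives (i) and (ii). For (iii), note that $zx$ is
represented by $z\tau$, that $z_{gh^{-1}}$ is constant on the class of $h$, and that the sum of
the coefficients of $\tau(r)$ over this class is $\tau(r^{\ell(h)})_h$.
\end{proof}

Define $\delta:\HH^1(kG)\to Z(kG)$ by $\delta(x)=\sum_{g\in G}x(g,g)\,g$. By
\cite[Theorem 1.1]{BKL1} this is the BV operator in degree one.

\begin{Lemma}\label{L:delta}
Let $x,y\in\HH^1(kG)$ and $z\in Z(kG)$.
\begin{itemize}
\item[{\rm (i)}] We have $\delta(zx)=z\delta(x)+x(z)$ and
$\delta([x,y])=x(\delta(y))-y(\delta(x))$.
\item[{\rm (ii)}] Suppose that $p$ is odd, and that $C_G(g)$ has cyclic Sylow $p$-subgroups
whenever $x(g,-)\neq0$. Then $[x,y]\in k\,\delta(x)y+k\,\delta(y)x$.
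\end{itemize}
\end{Lemma}

\begin{proof}
Let $s(a)=a_1$ be the symmetrising form, and let $D$, $D'$ represent $x$, $y$. We have
$s(D(g))=x(g^{-1},g)=-x(g^{-1},g^{-1})$. Thus $\delta(x)$ is characterised by
$s(D(a))=-s(\delta(x)a)$ for all $a\in kG$. Applying $s$ to $zD(a)=D(za)-D(z)a$ gives the first
formula. The second follows from
$$s(DD'(a))=-s(\delta(x)D'(a))=s(\delta(y)\delta(x)a)+s(y(\delta(x))a).$$

In (ii), the product formula of Siegel and Witherspoon \cite[Theorem 5.1]{SW} expresses the cup
product $xy$ as a sum of transfers of products of two degree one classes. These products are
taken in subgroups of the groups $C_G(g)$ with $x(g,-)\neq0$. They vanish, because the Sylow
$p$-subgroups are cyclic of odd order. The BV identity \cite{Tr} expresses $[x,y]$ as a signed
sum of $\delta(x)y$, $\delta(y)x$ and the image of $xy$ under the BV operator. This proves (ii).
\end{proof}

Let $u\in G$ have order $p$, and set $C=C_G(u)$. Define $\Br_u:\HH^1(kG)\to\HH^1(kC)$ by
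restricting functions to commuting pairs in $C$. On cocycles, this is restriction to $C$ followed
by the projection $\pr:kG\to kC$. Brauer homomorphisms on Hochschild cohomology, taken modulo
transfers, go back to Pakianathan and Witherspoon \cite{PW}. For an element of order $p$ no
quotient is needed.

\begin{Lemma}\label{L:Brauer}
For $x\in\HH^1(kG)$ and $z\in Z(kG)$ we have
$$\Br_u(zx)=\Br_u(z)\Br_u(x)\qquad\text{and}\qquad\Br_u(x(z))=\Br_u(x)(\Br_u(z)).$$
In particular, let $B$ be a block, $x\in\HH^1(B)$, and $x(g,r)\neq0$. Then any element of order
$p$ in $\langle r\rangle$ lies in a defect group of $B$.
\end{Lemma}

\begin{proof}
Write $kG=kC\oplus M$, where $M$ is spanned by $G\setminus C$. We first show that any
$kC$-homomorphism $M\to kC$, for the conjugation action, induces zero on $\H^1(C;-)$. The module
$M$ is a sum of modules $\Ind^C_R(k)$ with $u\notin R$. As $u$ acts trivially on $kC$, a
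homomorphism $\Ind_R^C(k)\to kC$ factors through the canonical map
$\Ind_R^C(k)\to\Ind^C_{R\times\langle u\rangle}(k)$. The latter induces the transfer from
$\H^1(R;k)$ to $\H^1(R\times\langle u\rangle;k)$. This transfer is zero, since restriction to $R$
is surjective and $R$ has index $p$.

Let $\tau$ represent $x$, and decompose $\tau|_C=\tau_1+\tau_2$ and $z=z_1+z_2$ along
$kC\oplus M$. Then $\Br_u(zx)$ is represented by $z_1\tau_1+\pr(z_2\tau_2)$. The second summand is
a coboundary, by the above applied to the map $m\mapsto\pr(z_2m)$. This proves the first formula.
The second follows from Lemma \ref{L:delta} (i), because $\Br_u$ commutes with $\delta$. Finally,
if $x(g,r)\neq0$ and $u\in\langle r\rangle$, then $0\neq\Br_u(x)=\Br_u(1_B)\Br_u(x)$.
\end{proof}

\section{Generating $\HH^1(kG(V))$ over the centre}\label{gen-Section}

The prime $p$ is still arbitrary. In this section $V$ is either one of the spaces considered in
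Theorem \ref{thm4}, with $p\nmid q$, or a finite set, in which case $G(V)$ is its symmetric group.
For sets, we read $\oplus$ as disjoint union, $\dim$ as cardinality, and $0$ as the empty set. Set
$G=G(V)$. A decomposition $V=U\oplus U'$ has stabiliser $G(U)\times G(U')$, whose elements we
write as $a\times h$.

For $g\in G$, let $V^g$ be the fixed points of $g$, and let $[V,g]$ be the image of $g-1$, or the
set of points moved by $g$. If $r$ is a $p$-element, then $V=[V,r]\oplus V^r$ is a decomposition
preserved by $C_G(r)$.

\begin{Lemma}[{cf. \cite{Wall}}]\label{L:cancel}
Let $V=U\oplus U'$. If $h,h'\in G(U')$ are conjugate in $G$, then they are conjugate in $G(U')$.
\end{Lemma}

\begin{proof}
For sets and vector spaces this follows from the cycle type and the rational canonical form.
Otherwise let $\beta$ be the sesquilinear form, and let $h'=tht^{-1}$ with $t\in G$. Then $t$ maps
$R=[V,h]\subseteq U'$ into $U'$. By Witt's theorem some $s\in G(U')$ agrees with $t$ on $R$. The
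element $y=s^{-1}t$ fixes $R$ pointwise, so for $v,v'\in V$ we have
$$\beta((h-1)yv,v')=\beta(v,y^{-1}(h^{-1}-1)v')=\beta((h-1)v,v').$$
Hence $(h-1)y=h-1=y(h-1)$, and so $h'=shs^{-1}$.
\end{proof}

We define the following subspaces of $\HH^1(kG)$. In each condition $r$ runs over the
$p$-elements of $G$, and $g$ over $C_G(r)$.
\begin{align*}
\fw=\fw(V)&=\{x\mid x(g,r)=0\text{ unless $g$ fixes $V^r$ pointwise}\},\\
\CF^m&=\{x\mid x(g,r)=0\text{ whenever }\dim[V,r]<m\},\\
\fe(V)&=\{x\mid x(g,r)=0\text{ whenever }V^r\neq0\}.
\end{align*}
Set $\fw^m=\fw\cap\CF^m$. We have $\CF^1=\HH^1(kG)$ and $\CF^m=0$ for $m>\dim V$. For $m=\dim V$ we
have $\CF^m=\fw^m=\fe(V)$. By Lemma \ref{L:functions} (iii), every $\CF^m$ is a
$Z(kG)$-submodule. Let $\mathcal U_m$ be a set of representatives of the $G$-orbits of
decompositions $V=U\oplus U'$ with $\dim U=m$. We refer to its members by their first summand.

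\begin{Proposition}\label{P:w}
\begin{itemize}
\item[{\rm (i)}] A class lies in $\fw$ if and only if, for every decomposition $V=U\oplus U'$, it
is represented by a derivation preserving $kG(U)$. Hence $\fw$ is a restricted Lie subalgebra, and
restriction of functions defines homomorphisms of restricted Lie algebras $\rho_U:\fw\to\fw(U)$.
\item[{\rm (ii)}] Let $U\in\mathcal U_m$ and $x\in\fe(U)$. There is $\tilde x\in\fw^m$ such that
$\rho_U(\tilde x)=x$ and $\rho_W(\tilde x)=0$ for all other $W\in\mathcal U_m$.
\item[{\rm (iii)}] The $\fw^m$ are restricted ideals of $\fw$, and the maps $\rho_U$ induce
isomorphisms of Lie algebras $\fw^m/\fw^{m+1}\cong\prod_{U\in\mathcal U_m}\fe(U)$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $x\in\fw$, and suppose that $x(g,r)\neq0$ for a $p$-element $r\in G(U)$. Then $g$ preserves
$[V,r]$ and fixes $V^r=U^r\oplus U'$ pointwise, so $g\in G(U)$. By Lemma \ref{L:functions} (ii),
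$x$ has a representative preserving $kG(U)$. For the converse, apply the same Lemma to the
decomposition $V=[V,r]\oplus V^r$. This proves (i).

For (ii), let $\Omega$ be the $G$-orbit of $(U,U')$. Transporting $x$ gives a well-defined class
$x_W\in\fe(W)$ for each $(W,W')\in\Omega$. For $g\in G$, let $\Omega_g$ be the $C_G(g)$-set of those
$(W,W')\in\Omega$ with $g\in G(W)$. For $r\in C_G(g)$ set
$$\tilde x(g,r)=\sum_{(W,W')}x_W(g,\,r^{\ell}|_W).$$
Here $(W,W')$ runs over representatives of the $\langle r\rangle$-orbits on $\Omega_g$, and $\ell$
is the length of the orbit. Thus $\tilde x(g,-)$ is the sum, over the $C_G(g)$-orbits on
$\Omega_g$, of the transfers of the homomorphisms $r\mapsto x_W(g,r|_W)$ from the stabilisers.
In particular it is a homomorphism. The function $\tilde x$ is conjugation invariant, so it
defines a class in $\HH^1(kG)$.

Suppose that $r$ is a $p$-element and that the term of $(W,W')$ is nonzero. Then $r^\ell$ has no
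fixed points on $W$, and so $V^r\subseteq V^{r^\ell}\subseteq W'$. Hence $g$ fixes $V^r$ pointwise
and $\dim[V,r]\geq m$. Equality holds only if $(W,W')=([V,r],V^r)$, and in that case $\ell=1$.
All assertions in (ii) follow.

Finally, $\fw^m$ is the intersection of the kernels of the $\rho_U$ with $\dim U<m$, and $\rho_U$
maps $\fw^m$ to $\fe(U)$ if $\dim U=m$. Thus (iii) follows from (i) and (ii).
\end{proof}

\begin{Theorem}\label{T:gen}
For all $m\geq1$ we have $\CF^m=Z(kG)\cdot\fw^m$. In particular, $\fw$ generates $\HH^1(kG)$ as a
module over $Z(kG)$.
\end{Theorem}

\begin{proof}
By downward induction it suffices to show that $\CF^m=Z(kG)\cdot\fw^m+\CF^{m+1}$. Let $U$ run over
$\mathcal U_m$, and let $h$ run over representatives of the conjugacy classes of $G(U')$. For
$y\in\CF^m$ define $y_{U,h}\in\fe(U)$ by
$$y_{U,h}(a,r)=y(a\times h,r)\qquad\text{for commuting }a,r\in G(U).$$
Every commuting pair $(g,r)$ in which $r$ is a $p$-element with $\dim[V,r]=m$ is conjugate to one
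of these pairs $(a\times h,r)$. Hence the map
$$\Phi:\CF^m\to\bigoplus_{U,h}\fe(U),\qquad y\mapsto(y_{U,h}),$$
has kernel $\CF^{m+1}$. We show that $\Phi$ maps $Z(kG)\cdot\fw^m$ onto the direct sum.

Fix $(U,h_0)$ and $x\in\fe(U)$. Let $z$ be the sum of the $G$-conjugates of $1\times h_0$, and set
$y=z\tilde x$. If $W\in\mathcal U_m$ is different from $U$, then $\tilde x$ restricts to zero in
$\H^1(G(W);kG)$. Hence so does $y$, and $y_{W,h}=0$ for all $h$.

Choose a cocycle $\tau$ representing $\tilde x$ with $\tau(G(U))\subseteq kG(U)$. Then
$$y_{U,h}(a,r)=\sum_{a'\in G(U)}z_{(aa'^{-1})\times h}\ \tau(r)_{a'}.$$
If $(aa'^{-1})\times h$ is conjugate to $1\times h_0$, then
$$\dim[U,aa'^{-1}]+\dim[U',h]=\dim[U',h_0].$$
If moreover $\dim[U',h]\geq\dim[U',h_0]$, this forces $a'=a$, and then $h=h_0$ by Lemma
\ref{L:cancel}. Thus $y_{U,h_0}=x$, and all other nonzero components $y_{U,h}$ satisfy
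$\dim[U',h]<\dim[U',h_0]$. Surjectivity follows by induction on $\dim[U',h_0]$.
\end{proof}

\section{On $\HH^1(kS_n)$ and proofs of Theorems \ref{thm1} and \ref{thm2}}\label{Sn-Section}

We now take for $V$ a set with $n$ elements, so that $G=S_n$. The prime $p$ is arbitrary unless
stated otherwise.

\begin{Lemma}\label{L:eSn}
Let $U$ be a set with $m\geq1$ elements. If $p\nmid m$, then $\fe(U)=0$. If $m=pj$ and $p$ is odd,
then $\fe(U)$ is spanned by the class $x_j\in\HH^1(kS_m)$. If $p=2$, then $\dim\fe(U)\leq2$.
\end{Lemma}

\begin{proof}
Let $x\in\fe(U)$ and $g\in S_m$. The homomorphism $x(g,-)$ vanishes on every element with a fixed
point. Choose, for each pair of cycles of $g$ of equal length, an involution in $C_{S_m}(g)$ which
interchanges them and fixes all other points. These involutions and the cycles of $g$ generate
$C_{S_m}(g)$. So there are only two cases in which $x(g,-)$ can be nonzero. Either $g$ is an
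$m$-cycle and $p\mid m$, or $p=2$ and $g$ consists of two cycles of length $m/2$. In each case
$x(g,-)$ is determined by one value. Clearly $x_j\in\fe(U)$ if $m=pj$.
\end{proof}

\begin{Lemma}\label{L:nuSn}
Let $B$ be a block of $kS_n$. Then $\nu(B)=0$ if $p$ is odd, and $\nu(B)\leq1$ if $p=2$.
\end{Lemma}

\begin{proof}
We may assume that $B$ has weight $w\geq1$. Let $E$ be generated by $w$ disjoint $p$-cycles. Then
$C_G(E)=E\times S_{n-pw}$, and $\Br_E(1_B)=1\ten f$ for a block $f$ of $kS_{n-pw}$ of defect zero
\cite{Puig}. The block $1\ten f$ is a matrix algebra over $kE$. Apply Lemma \ref{L:Brauer} to the
$w$ generators of $E$ in turn. We obtain a unital algebra homomorphism $Z(B)\to kE$,
$z\mapsto\bar z$, and a map $\HH^1(B)\to\Der(kE)$, $x\mapsto\bar x$, such that
$\overline{x(z)}=\bar x(\bar z)$.

If $z\in J_B$ and $\bar z\in J(kE)^2$, then $\bar x(\bar z)\in J(kE)$ for all $x$, and hence
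$x(z)\in J_B$. Thus $\nu(B)$ is at most the dimension of the image of $J_B$ in
$J(kE)/J(kE)^2\cong k\ten_{\F_p}E$. This image is fixed pointwise by
$N_G(E)/C_G(E)\cong C_{p-1}\wr S_w$. The space of fixed points is zero for odd $p$, and it has
dimension one for $p=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lie algebras of dimension at most two are solvable. So $\fw$ is solvable, by Proposition
\ref{P:w} (iii) and Lemma \ref{L:eSn}. Let $B$ be a block of $kS_n$. By Theorem \ref{T:gen}, the
solvable subalgebra $1_B\fw$ generates $\HH^1(B)$ over $Z(B)$. Lemmas \ref{L:nuSn} and \ref{L:LR}
now show that $\HH^1(B)$ is solvable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The lift to $S_n$ of $x_j\in\HH^1(kS_{pj})$ constructed in Proposition \ref{P:w} is the class
$x_j\in\HH^1(kS_n)$. Thus the $x_j$ with $pj\leq n$ form a basis of $\fw$, and (i) follows from
Theorem \ref{T:gen}.

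We prove (ii). Since $[x_i,x_j]\in\fw$, we need to find its coefficient at each $x_l$. This is
$\gamma=[x_i,x_j](c,c)$, where $c$ is a cycle of length $pl$. Applying one of the homomorphisms
$\rho_U$, we may assume that $n=pl$. Let $K_i=\delta(x_i)$, the sum of all $pi$-cycles. Lemma
\ref{L:delta} (i) gives $\delta([x_i,x_j])=\delta(K_jx_i-K_ix_j)$, and so
$\gamma=(K_jx_i-K_ix_j)(c,c)$.

Let $A$ be the Sylow $p$-subgroup of $\langle c\rangle$, set $l_0=n/|A|$, and let $r=c^{l_0}$. By
Lemma \ref{L:functions} (iii),
\begin{equation}\label{gamma}
l_0\gamma=\sum_{(g,h)}\big(x_i(g,r^\ell)-x_j(h,r^\ell)\big).
\end{equation}
The sum runs over the $A$-orbits of pairs consisting of a $pi$-cycle $g$ and a $pj$-cycle $h$ with
$hg=c$, and $\ell$ is the length of the orbit.

Let $d$ be the $p$-part of $\gcd(pi,pj)$. The stabiliser $\langle r^\ell\rangle$ of $(g,h)$ acts
freely on the supports of $g$ and $h$, so its order divides $d$. If its order is less than $d$,
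then $r^\ell$ acts on these supports as powers of $g^p$ and $h^p$, and the term in \eqref{gamma}
vanishes. Thus $\gamma=0$ unless $d$ divides $n$. If $d$ divides $n$, then only the pairs
centralised by $v=c^{n/d}$ contribute, and for these $r^\ell=v$.

Set $\bar V=V/\langle v\rangle$, $i'=pi/d$ and $j'=pj/d$. A contributing pair induces a quadruple
$(Y,\bar g,Y',\bar h)$ with the following properties. The sets $Y$ and $Y'$ have sizes $i'$ and
$j'$, and their union is $\bar V$. The permutation $\bar g$ is a single cycle on $Y$ and the
identity elsewhere, $\bar h$ is a single cycle on $Y'$ and the identity elsewhere, and
$\bar h\bar g=\bar c$. One of $i'$, $j'$ is prime to $p$, so $A/\langle v\rangle$ acts freely on
the set of all such quadruples.

Fix a quadruple and set $o=|Y\cap Y'|$. As $\bar c$ is transitive, we have $o\geq1$. Consider the
lifts $g\in C_G(v)$ of $\bar g$ such that $g$ is the identity outside the preimage of $Y$, and
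$h=cg^{-1}$ is the identity outside the preimage of $Y'$. Such a lift must agree with $c$ over
each $y\in Y$ with $\bar g(y)\notin Y'$. Over each of the other $o$ points of $Y$ it can be chosen
in $d$ ways. Define $a,b\in\Z/d\Z$ by the conditions that $g^{i'}=v^a$ over $Y$ and $h^{j'}=v^b$
over $Y'$. Each value of $a$ occurs for $d^{o-1}$ lifts. The group $C_G(v)$ is a wreath product
with base group $(\Z/d\Z)^{\bar V}$, and the sum of the coordinates is a homomorphism sending
$g,h,c$ to $a,b,1$. Hence $b=1-a$.

The lifts $g$ and $h$ are cycles of lengths $pi$ and $pj$ if and only if $a\not\equiv0,1\pmod p$.
In that case $x_i(g,v)=i'/a$ and $x_j(h,v)=j'/(1-a)$ in $k$. Since $p$ is odd, the sum of $1/a$
over $a\in\F_p\setminus\{0,1\}$ is $-1$. So the orbit of our quadruple contributes
$$d^{o-1}\sum_{a\not\equiv0,1}\Big(\frac{i'}{a}-\frac{j'}{1-a}\Big)
=d^{o-1}\cdot\frac dp\cdot(j'-i')$$
to \eqref{gamma}. This is zero in $k$ unless $d=p$ and $o=1$.

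If $d>p$, it follows that $[x_i,x_j]=0$. This agrees with (ii), since $p$ then divides $j-i$. If
$d=p$, then $o=i+j-l$, so $\gamma=0$ unless $l=i+j-1$. In that case there is exactly one quadruple
for each choice of the point $y\in Y\cap Y'$, namely the one with
$\bar g=(y,\bar cy,\ldots,\bar c^{\,i-1}y)$. These $l$ quadruples form $l_0$ orbits. Hence
$l_0\gamma=l_0(j-i)$, which proves (ii).

Consider the Lie algebra with basis $(X_j)_{j\geq1}$ and bracket $[X_i,X_j]=(j-i)X_{i+j-1}$. Every
large integer has the form $i+j-1$ with $i$ large and $j-i\in\{1,2\}$. By induction, each term of
the derived series of this algebra contains all but finitely many $X_l$. By (ii), the map
$X_j\mapsto x_j$ is a homomorphism to $\HH^1(kS_n)$, and $x_l\neq0$ for $n\geq pl$. This proves (iii).
\end{proof}

\section{Gradings and proof of Theorem \ref{thm3}}\label{grading-Section}

In this section $p$ is odd and $G=S_n$. The ideal $\fw^{p+1}$ of $\fw$ is spanned by the $x_j$ with
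$j\geq2$.

\begin{Lemma}\label{L:pnil}
Every element of $\fw^{p+1}$ is $p$-nilpotent.
\end{Lemma}

\begin{proof}
Let $j\geq2$. Since $\fw^{pj}$ is a restricted ideal, we have
$x_j^{[p]}\equiv\lambda x_j\pmod{\fw^{pj+1}}$ for some $\lambda\in k$. It suffices to show that
$\lambda=0$. The maps $\rho_U$ respect $p$-th powers, so we may assume that $n\geq2pj$. By Theorem
\ref{thm2} (ii), $\lambda$ is the coefficient of $x_{2j}$ in $[x_j^{[p]},x_{j+1}]$. This bracket
equals $\mathrm{ad}(x_j)^p(x_{j+1})$, which is a multiple of $x_{j+1+p(j-1)}$. As
$j+1+p(j-1)>2j$, we get $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Set $L=\HH^1(B)$, $J=J_B$ and $N=1_B\fw^{p+1}+JL$. By Theorem \ref{T:gen} and Lemmas \ref{L:nuSn}
and \ref{L:LR}, $N$ is an ideal of codimension at most one in $L$.

Let $y\in1_B\fw^{p+1}$ be represented by a derivation $D$ on $B$. By Lemma \ref{L:pnil},
$D^{p^a}$ is inner for all large $a$. The semisimple part of $D$ is a linear combination of such
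powers, and hence is inner. We may therefore choose $D$ to be nilpotent. All derivations on $B$
preserve the ideals $J^aB$. So any class in $JL$ has a representative $D'$ with
$D'(J^aB)\subseteq J^{a+1}B$ for all $a\geq0$. Then $D+D'$ is nilpotent. Thus all elements of $N$
are $p$-nilpotent, and $N$ is nilpotent by Engel's theorem.

The Lie algebra of the group of inner automorphisms of $B$ consists of the inner derivations.
Hence the Lie algebra of $\Out^0(B)$ is a restricted subalgebra of $L$. The Lie algebra of a torus
consists of semisimple elements, so it meets $N$ trivially. Therefore the tori in $\Out^0(B)$ have
dimension at most $\dim(L/N)\leq1$.

A $\Z$-grading of $B$ is the same as a cocharacter of $\Aut(B)$, and so it induces a cocharacter
of $\Out^0(B)$. Let $\pi_0$ be the one induced by the KLR grading, and let $w\geq1$ be the weight
of $B$. By \cite[Corollary 6.18]{HM}, $B$ has a symmetrising form $s$ which is homogeneous of degree
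$-2w$. Simple $B$-modules can be graded, so the trace function of a simple module is $s(z\,\cdot)$
for a nonzero central element $z$ of degree $2w$. Inner automorphisms fix $z$, and hence $\pi_0$ is
non-trivial. It follows that $\Out^0(B)$ has rank one and that $N\neq L$. This proves (i).

A non-solvable connected algebraic group of rank one has $\mathrm{SL}_2$ or $\mathrm{PGL}_2$ as a
quotient. For odd $p$ its Lie algebra is then not solvable. This proves (ii).

Let $\pi$ be the cocharacter of $\Out^0(B)$ induced by any grading of $B$. The maximal tori are
conjugate and have dimension one. Hence $\lambda\pi$ is conjugate to $\mu\pi_0$ for some integers
$\lambda\geq1$ and $\mu$. Gradings whose cocharacters are conjugate in $\Out(B)$ are graded Morita
equivalent \cite[\S5]{Rou}. This proves (iii).
\end{proof}

\section{Proof of Theorem \ref{thm4} and its Corollary}\label{classical-Section}

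From now on $p$ is odd and prime to $q$, and $U$, $V$ are spaces as in Theorem \ref{thm4}. We use
the following standard facts, see \cite{Wall, Weir, FS}. Let $u\in G(U)$ have order $p$, with
$U^u=0$. Then $C_{G(U)}(u)$ is a direct product of general linear and unitary groups. Its factors
act on the summands of a decomposition of $U$, and $u$ is a scalar in each factor. The centraliser
of any element in a general linear or unitary group is a semidirect product of a normal subgroup
of order prime to $p$ with a product of general linear and unitary groups. Finally, if $p$ divides
the order of the centre of a general linear or unitary group, then its monomial subgroup contains
a Sylow $p$-subgroup.

\begin{Lemma}\label{L:ecl}
Let $x\in\fe(U)$, let $a\in G(U)$ satisfy $x(a,-)\neq0$, and let $S$ be a Sylow $p$-subgroup of
$C_{G(U)}(a)$. Then $S$ is cyclic, and $U^u=0$ for $u\in S$ of order $p$.
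\end{Lemma}

\begin{proof}
Suppose that $a$ and $S$ preserve both summands of a decomposition $U=U_1\oplus U_2$ with
$U_1,U_2\neq0$. Then every element of $S$ is a product of two $p$-elements which centralise $a$ and
have nonzero fixed vectors. This gives $x(a,S)=0$, a contradiction.

Let $u\in Z(S)$ have order $p$. By the above, $U^u=0$, and $H=C_{G(U)}(u)$ is a single general
linear or unitary group, containing $a$ and $S$. The general linear and unitary factors of $C_H(a)$
have centres of order divisible by $p$, because $u$ is a scalar in $H$. So the product $M$ of their
monomial subgroups contains a Sylow $p$-subgroup of $C_H(a)$, and $x(a,M)\neq0$.

The group $M$ is generated by involutions and by the cyclic groups given by the individual diagonal
entries. The homomorphism $x(a,-)$ vanishes on involutions. If there were more than one diagonal
entry, then each of these cyclic groups would fix a nonzero vector, and $x(a,-)$ would vanish on
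them as well. Hence there is only one entry, and $M$ and $S$ are cyclic.
\end{proof}

Since $\fe(U)$ is a module over $Z(kG(U))$, it is the direct product of the Lie algebras
$\fe_b=1_b\fe(U)$, where $b$ runs over the blocks of $kG(U)$.

\begin{Lemma}\label{L:eb}
If $b$ is elliptic, then $\fe_b=\HH^1(b)$. For any block $b$ of $kG(U)$, the Lie algebra $\fe_b$
fails to be solvable if and only if $b$ is elliptic and nilpotent.
\end{Lemma}

\begin{proof}
The first statement follows from the last part of Lemma \ref{L:Brauer}. Suppose that $b$ has cyclic
defect groups and that $\fe_b\neq0$. Then $b$ is elliptic, by Lemmas \ref{L:ecl} and
\ref{L:Brauer}. So for blocks with cyclic defect groups the second statement follows from Lemma
\ref{L:cyclic} (ii).

Suppose that the defect groups of $b$ are not cyclic. For $x\in\fe_b$, Lemma \ref{L:ecl} shows that
$\delta(x)$ is a combination of class sums of elements whose centralisers have cyclic Sylow
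$p$-subgroups. Hence $1_b\delta(x)\in J_b$. By Lemma \ref{L:delta} (ii), every $Z(b)$-submodule $X$
of $\fe_b$ satisfies $[X,X]\subseteq J_bX$. Taking $X=J_b^{\,i}\fe_b$ for $i\geq 0$ shows that
$\fe_b$ is solvable.
\end{proof}

\begin{Lemma}\label{L:nucl}
If no elliptic constituent of a block $B$ of $kG(V)$ is nilpotent, then $\nu(B)=0$.
\end{Lemma}

\begin{proof}
We argue by induction on $\dim V$, and may assume that $B$ has positive defect. Choose $u$ of order
$p$ with $\Br_u(1_B)\neq0$ such that $U=[V,u]$ has minimal dimension. Set $U'=V^u$ and
$C_1=C_{G(U)}(u)$, so that $C_{G(V)}(u)=C_1\times G(U')$. Choose a block $e\ten f$ of this group with
$\Br_u(1_B)(e\ten f)=e\ten f$. Let $b$ be the block of $kG(U)$ with $\Br_u(1_b)e=e$.

Let $(Q,e_Q)$ be a maximal $b$-Brauer pair containing $(\langle u\rangle,e)$. For
$\langle u\rangle\leq R\leq Q$ we have $C_{G(V)}(R)=C_{G(U)}(R)\times G(U')$. Hence $(Q,e_Q\ten f)$
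contains $(\langle u\rangle,e\ten f)$, and so it is a $B$-Brauer pair. By minimality, no element of
order $p$ in $Q$ fixes a nonzero vector of $U$. Therefore $Q$ has no subgroup $C_p\times C_p$, and
$Q$ is cyclic as $p$ is odd. Thus $b$ is an elliptic constituent of $B$, and so it is not nilpotent.

By Lemma \ref{L:cyclic} (i), some $t\in G(U)$ fixes $e$ and satisfies $tut^{-1}=u^j$ with
$j\not\equiv1\pmod p$. Moreover $Z(e)\cong kQ$, so $t$ acts on $J_e/J_e^2$ by a scalar $\lambda$, and
on $J_e^i/J_e^{i+1}$ by $\lambda^i$. The nonzero element $(u-1)e$ lies in $J_e^i\setminus J_e^{i+1}$
for some $i$. Its image under $t$ is congruent to $j(u-1)e$ modulo $J_e^{i+1}$. Hence
$\lambda\neq1$, and all fixed points of $t$ in $J_e$ lie in $J_e^2$.

Next let $b'$ be a constituent of $f$, and choose $u'$ with $\Br_{u'}(f)\Br_{u'}(1_{b'})\neq0$.
Applying $\Br_u$ to $\Br_{u'}(1_B)\Br_{u'}(1_{b'})$ and multiplying by $e\ten\Br_{u'}(f)$ gives
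$e\ten\Br_{u'}(f)\Br_{u'}(1_{b'})\neq0$. So $b'$ is a constituent of $B$. By induction we have
$\nu(f)=0$.

Now let $x\in\HH^1(B)$ and $z\in J_B$. Let $x'$ and $z'$ be the components of $\Br_u(x)$ and
$\Br_u(z)$ in the block $e\ten f$, and let $J'$ be the radical of $Z(e)\ten Z(f)$. Write
$$z'\equiv z_1\ten f+e\ten z_2\pmod{J_e\ten J_f}$$
with $z_1\in J_e$ and $z_2\in J_f$. Since $t$ fixes $z'$, it fixes $z_1$, and so $z_1\in J_e^2$. Thus
$z'\in e\ten z_2+J'^2$. By the K\"unneth formula,
$$x'\in\HH^1(e)\ten Z(f)\ \oplus\ Z(e)\ten\HH^1(f).$$
As $\nu(f)=0$, it follows that $x'(z')\in J'$. By Lemma \ref{L:Brauer}, $x'(z')$ is the image of
$x(z)$ under a unital algebra homomorphism. Hence $x(z)\in J_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Set $G=G(V)$ and $L=\HH^1(B)$. Let $V=U\oplus U'$, let $u\in G(U)$ have order $p$, and set
$C=C_G(u)$ and $C_1=C_{G(U)}(u)$. Any $y\in\fw$ has a representative preserving $kG(U)$. So Lemma
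\ref{L:Brauer} gives
\begin{equation}\label{res}
\Br_u(1_By)|_{C_1}=\Br_u(1_B)\cdot\Br_u(\rho_U(y))\qquad\text{in }\H^1(C_1;kC).
\end{equation}

Suppose first that no elliptic constituent of $B$ is nilpotent. By Lemmas \ref{L:nucl} and
\ref{L:LR}, $J_BL$ is a nilpotent ideal of $L$. By Theorem \ref{T:gen}, the homomorphism
$$\varphi:\fw\to L/J_BL,\qquad y\mapsto1_By+J_BL,$$
is surjective. It suffices to show that each $\varphi(\fw^m)/\varphi(\fw^{m+1})$ is solvable. By
Proposition \ref{P:w}, this Lie algebra is a quotient of the product of the $\fe_b$, where $b$ runs
over the blocks of $kG(U)$ for $U\in\mathcal U_m$. In view of Lemma \ref{L:eb}, it is enough to show
that $\fe_b$ maps to zero whenever $b$ is not a constituent of $B$.

Let $x\in\fe_b$ for such a block $b$ of $kG(U)$. We claim that $1_B\tilde x\in\CF^{m+1}$. As
$1_B\tilde x\in\CF^m$, we need only consider values $(1_B\tilde x)(g,r)$ with $r$ a non-trivial
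$p$-element in $G(W)$ for some $W\in\mathcal U_m$. If $W\neq U$, the value is zero because $\tilde x$
restricts to zero on $G(W)$. If $W=U$, let $u\in\langle r\rangle$ have order $p$, so that $g\in C$
and $r\in C_1$. For $y=\tilde x$, the right side of \eqref{res} is
$\Br_u(1_B)\Br_u(1_b)\Br_u(x)=0$. This proves the claim. Theorem \ref{T:gen} now gives
$1_B\tilde x\in1_B\fw^{m+1}+J_BL$, as required.

Suppose conversely that $B$ has a nilpotent elliptic constituent $b$, with
$\Br_u(1_B)\Br_u(1_b)\neq0$. Then $U^u=0$, and so $C=C_1\times G(U')$. By Proposition \ref{P:w} and
Lemma \ref{L:eb}, the homomorphism $y\mapsto1_b\rho_U(y)$ maps $\fw$ onto the non-solvable Lie algebra
$\HH^1(b)$. We show that it factors through $1_B\fw$, which implies that $L$ is not solvable.

Let $y\in\fw$ with $1_b\rho_U(y)\neq0$. The subgroups of order $p$ in the defect groups of $b$ are
conjugate to $\langle u\rangle$. So $\Br_u(1_b\rho_U(y))\neq0$, by the last part of Lemma
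\ref{L:Brauer}. Hence $e\Br_u(\rho_U(y))\neq0$ for some block $e$ of $kC_1$ with $\Br_u(1_b)e=e$. By
Lemma \ref{L:cyclic} (i), all blocks in $\Br_u(1_b)$ are conjugate under
$N_{G(U)}(\langle u\rangle)$, and this group fixes $\Br_u(1_B)$. Therefore
$\Br_u(1_B)(e\ten f)=e\ten f$ for some block $f$ of $kG(U')$. Multiplying \eqref{res} by $e\ten f$
yields the nonzero element $e\Br_u(\rho_U(y))\ten f$ of
$$\H^1(C_1;kC)=\HH^1(kC_1)\ten kG(U').$$
Thus $1_By\neq0$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $b$ be an elliptic constituent of $B$, and let $U$, $u$, $C_1$, $e$, $f$ be as in the last part
of the previous proof.

Suppose that $B$ is the principal block. By Brauer's third main theorem, $e$ is the principal block
of $kC_1$. By Lemma \ref{L:cyclic} (i), $b$ is then nilpotent only if $u$ is conjugate in $G(U)$ to
no other power of itself. But $u$ is conjugate to $u^q$ in the linear case, to $u^{-q}$ in the
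unitary case, and to $u^{-1}$ in the other two cases. This proves the solvability statements in (i).
If $p\mid q-1$ in the linear case, or $p\mid q+1$ in the unitary case, take a summand $U$ of dimension
one. The principal block of the cyclic group $G(U)$ is then a nilpotent elliptic constituent of $B$.
This proves (i).

For (ii), suppose that $b$ is nilpotent, and let $\varepsilon$ be the order of $q$ modulo $p$. Since
$e$ has cyclic defect groups, $C_1$ is a single group $\GL_m(q^\varepsilon)$. By \cite{FS}, the blocks
of this group correspond bijectively to the classes of semisimple $p'$-elements $t$, and the Sylow
$p$-subgroups of the centraliser of $t$ are defect groups. So the label $t$ of $e$ has an irreducible
characteristic polynomial over $\F_{q^\varepsilon}$. The group $N_{G(U)}(\langle u\rangle)/C_1$ is the
Galois group of $\F_{q^\varepsilon}$ over $\F_q$, and by Lemma \ref{L:cyclic} (i) no non-trivial
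element of it fixes the class of $t$. Thus $t$ is irreducible over $\F_q$, of degree $d=m\varepsilon$,
and $p\mid q^d-1$. By \cite[Theorem 3.2]{BM}, $s$ is conjugate to $t\times t'$, where $t'$ is the
label of $f$. So the characteristic polynomial of $s$ has a factor of the stated kind.

Conversely, suppose that it has such a factor, of degree $d$ and multiplicity $m$. By \cite{BR}, $B$
is Morita equivalent to a unipotent block of the centraliser of $s$. This block has as a tensor factor
the unique unipotent block of $\GL_m(q^d)$, which is the principal block. The $\HH^1$ of that factor is
a Lie subalgebra of $\HH^1(B)$, and it is not solvable by (i). Statement (ii) now follows from Theorem
\ref{thm4}.
\end{proof}

\end{document}
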